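\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\allowdisplaybreaks

\begin{document}

\title[Locality of the ncKP recursion operator]{Locality Domains of the Recursion Operator of the ncKP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recursion operator $\Phi$ of the noncommutative Kadomtsev--Petviashvili (ncKP) hierarchy under $n$-reduction is nonlocal, but it is known to send Lax flows to local flows. We determine, for every $n\geq2$, all local vector fields on which $\Phi$ and its powers act locally. Over the free associative algebra, $\Phi v$ is local if and only if $v$ is Hamiltonian for the first Gelfand--Dickey structure, and $\Phi^2v$ is local if and only if $v$ is a linear combination of Lax flows. For $N\times N$ matrices of fixed size, these combinations are again the only seeds of infinite local hierarchies, but no fixed power of $\Phi$ detects them. Among Hamiltonian fields the second power does, when $N\geq2$. For $n=2$ we obtain a sharp converse to the locality property in the problem of P.J.~Olver and V.V.~Sokolov.
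\end{abstract}

\maketitle

{\bf AMS classification (2020):} 37K10, 37K06, 35Q53

{\bf Keywords:} ncKP hierarchy, recursion operator, locality, ncKdV hierarchy.

\section{Introduction}

Integrable equations whose unknowns lie in an associative algebra keep much of the structure of their scalar counterparts. The basic example is the ncKP hierarchy \cite{EGR,Kup}. Its $n$-reductions are the noncommutative Gelfand--Dickey hierarchies, and the $2$-reduction is the noncommutative Korteweg--de Vries (ncKdV) hierarchy. One visible effect of noncommutativity is that the recursion operators contain nested integrals of commutators. For the ncKdV equation, P.J.~Olver and V.V.~Sokolov \cite{OS} gave the operator
\begin{equation}\label{OS}
\Re=D^2+2A_u+A_{u_x}D^{-1}+C_uD^{-1}C_uD^{-1},
\end{equation}
where $D=d/dx$, $A_uv=uv+vu$ and $C_uv=[u,v]$. They asked whether it generates local flows. J.~He, J.~Tu, X.~Li and L.~Wang \cite{HTLW} adapted the method of W.~Strampp and W.~Oevel \cite{SO} to construct a recursion operator $\Phi$ for every $n$-reduction. They showed that it sends the $m$-th Lax flow to the $(m+n)$-th, which answers the question.

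More is now known about this operator. C.~Schiebold \cite{Sch} proved that \eqref{OS} is hereditary. The nonlocal second Hamiltonian structure for matrices is due to A.~Bilal \cite{Bil}. A.~De Sole, V.G.~Kac and D.~Valeri \cite{DKV} constructed both Hamiltonian structures over the free algebra and carried out the Lenard--Magri scheme for all $n$. For commuting variables, general sufficient conditions for locality, mostly concerning weakly nonlocal operators, were found by J.A.~Sanders and J.P.~Wang \cite{SW}, A.~Sergyeyev \cite{Ser} and S.~Carpentier \cite{Car}. The locality results in these works start from a suitable seed and prove that its iterates are local. To our knowledge, the seeds for which this happens have not been determined for the noncommutative or matrix hierarchies.

This paper has two aims. The first is to settle that question over the free algebra. We prove that
\begin{align*}
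\Phi v\ \text{is local}&\iff v\ \text{is Hamiltonian for the first structure},\\
\Phi^kv\ \text{is local}&\iff v\ \text{is a linear combination of Lax flows}\qquad(k\geq2).
\end{align*}
Here $v$ is an arbitrary polynomial vector field without constant term, and it is not assumed to be a symmetry of any equation. The locality theorem of \cite{HTLW} is the implication $\Leftarrow$ in the second line. The second aim is to treat matrices of a fixed size, including vector fields that are not invariant under conjugation. The seeds of infinite local hierarchies turn out to be the same, but the number of steps needed to recognize them is unbounded.

Our main tool is the symbolic method of I.M.~Gelfand and L.A.~Dickey \cite{GD}. It was applied to associative algebras by P.J.~Olver and J.P.~Wang \cite{OW}, and symbols with denominators appear in \cite{MN}. We turn each integration in $\Phi$ into the vanishing of one moment of a rational function. These moments are then evaluated on resonant plane waves, in the spirit of V.E.~Zakharov and E.I.~Schulman \cite{ZS}. Two further borrowed ideas are D.~Voiculescu's description of cyclic gradients \cite{Voi}, and the fact that a simple current algebra is generated by its first two levels, which is familiar from Yangians \cite{Dr}.

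The plan is as follows. Section 2 introduces the symbols and the operator $\Phi$. Section 3 gives a criterion for the locality of $\Phi^kv$ and settles the case $k=1$ over the free algebra. Section 4 contains the classification of seeds and the example of the ncKdV hierarchy. Section 5 collects some concluding remarks.

\section{The $n$-reduced hierarchy and its recursion operator}

In this section we give a precise meaning to nonlocal expressions and write the recursion operator in a form suited to them. We work over $\C$ and fix $n\geq2$. Let
\[
L=\partial^n+a_{n-2}\partial^{n-2}+\cdots+a_0,
\]
where the $a_i$ are $N\times N$ matrices, $N\geq1$. For a pseudo-differential operator $P$ we write $P_+$ for its differential part, $P_-=P-P_+$, and $\res P$ for the coefficient of $\partial^{-1}$. Let $\cA_N$ be the ring of polynomials in the entries of the $a_i$ and their derivatives. \emph{Degree} means polynomial degree in these variables.

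A \emph{wave} is an operator $e^{\xi x}A(\partial)$, where $A(z)\in\Mat_N(\C)[z]$ has degree at most $n-2$. Given a finite set $I$ of waves, put $\xi_I=\sum_{j\in I}\xi_j$ and substitute
\[
L=\partial^n+\sum_{j\in I}\varepsilon_je^{\xi_jx}A_j(\partial)
\]
into $f\in\cA_N$. The coefficient of $e^{\xi_Ix}\prod_{j\in I}\varepsilon_j$ is the \emph{symbol} $f(I)$. This identifies the elements of degree $d$ with the symmetric functions of $d$ waves that are linear in each $A_j$ and polynomial in the $\xi_j$. We have
\[
(Df)(I)=\xi_If(I),\qquad (fh)(I)=\sum_{J\subset I}f(J)\,h(I\setminus J).
\]
Allowing products of the $\xi_J$, $\emptyset\neq J\subset I$, as denominators, we obtain a differential algebra $\widehat\cA_N\supset\cA_N$. The map $D$ is bijective on its elements without constant term. On waves with $\operatorname{Re}\xi_j>0$, the inverse $D^{-1}$ is $\int_{-\infty}^xdx$. A matrix or an operator is \emph{local} if all its entries or coefficients lie in $\cA_N$, that is, if their symbols are polynomial in the $\xi_j$.

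For $P=\sum P_\nu\partial^\nu$ we put $P(I;z)=\sum P_\nu(I)z^\nu$. Then
\[
(PQ)(I;z)=\sum_{J\subset I}P(J;z+\xi_{I\setminus J})\,Q(I\setminus J;z),
\]
expanded in descending powers of $z$. In particular,
\begin{equation}\label{comm}
[L,P](I;z)=\Delta_I(z)P(I;z)+G_P(I;z),
\end{equation}
where $\Delta_I(z)=(z+\xi_I)^n-z^n$ and
\[
G_P(I;z)=\sum_{j\in I}\Big(A_j(z+\xi_{I\setminus j})P(I\setminus j;z)-P(I\setminus j;z+\xi_j)A_j(z)\Big).
\]

A \emph{vector field} is an operator $v=\sum_{i=0}^{n-2}v_i\partial^i$ whose coefficients are matrices over $\widehat\cA_N$ without constant term. It stands for the equation $L_t=v$.

\begin{lemma}\label{Y}
For every vector field $v$ there is a unique operator $Y=\sum_{\nu\geq1}y_\nu\partial^{-\nu}$, whose coefficients are matrices over $\widehat\cA_N$ without constant term, such that $[L,Y]=v$.
\end{lemma}

\begin{proof}
Put $v_i=0$ for $i<0$. The coefficient of $\partial^{n-1-\nu}$ in the equation reads
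\begin{equation}\label{tri}
nDy_\nu+(\text{a linear differential expression in }y_1,\dots,y_{\nu-1})=v_{n-1-\nu},
\end{equation}
where the expression has local coefficients. So each $y_\nu$ is found by one integration.
\end{proof}

From now on $Y$ and $y_\nu$ refer to the field $v$ under discussion.

\begin{definition}
The recursion operator is
\begin{equation}\label{Phi}
\Phi v=[L,(YL)_-]=vL-[L,(YL)_+].
\end{equation}
\end{definition}

The first expression has order at most $n-2$ and the second is a differential operator, so $\Phi v$ is a vector field. Lemma \ref{Y} attaches to it the operator $(YL)_-$. Hence for every polynomial $\chi$,
\begin{equation}\label{chi}
\chi(\Phi)v=[L,(Y\chi(L))_-]=v\chi(L)-[L,(Y\chi(L))_+].
\end{equation}

\medskip\noindent{\bf Remark 1.} This is the operator $\Phi(n)$ of \cite{HTLW}. That construction recovers $y_1,\dots,y_{n-1}$ from $v$, finds the next $n$ coefficients from $[L,Y]_-=0$, and reads off the first $n-1$ coefficients of $(YL)_-$. The coordinates used there are the coefficients $u_2,\dots,u_n$ of $L^{1/n}$. They are related to the $a_i$ by an invertible differential polynomial substitution, which does not affect locality. For scalar $L$, the second form in \eqref{Phi} is that of M.~G\"urses, A.~Karasu and V.V.~Sokolov \cite{GKS}.
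\medskip

The \emph{Lax flows} are
\[
K_m=[(L^{m/n})_+,L]=[L,(L^{m/n})_-],\qquad m\geq1 .
\]
They vanish when $n\mid m$, and we denote their linear span by $\cK$. For $v=K_m$ we have $Y=(L^{m/n})_-$. So all $y_\nu$ are local and $\Phi K_m=K_{m+n}$.

Let $F=\int h$, where all terms of $h\in\cA_N$ have degree at least $2$ and $\int$ denotes the class modulo total derivatives. Its variational derivatives $g_i$ are defined by $\delta F=\int\sum_i\tr(g_i\,\delta a_i)$. The field of $F$ for the first Gelfand--Dickey structure is
\[
v_F=\Big[L,\sum_{i=0}^{n-2}\partial^{-i-1}g_i\Big]_+,
\]
and we call such fields \emph{Hamiltonian}. By the first $n-1$ equations \eqref{tri},
\begin{equation}\label{ham}
v=v_F\iff\res(\partial^iY)=g_i\ \ (0\leq i\leq n-2)\iff\delta F=\int\tr\res(\delta L\,Y).
\end{equation}
The classical formula $\delta\int\tr\res L^{\alpha}=\alpha\int\tr\res(\delta L\,L^{\alpha-1})$ \cite{Dic} shows that $K_m$ is Hamiltonian, with $F=\frac{n}{m+n}\int\tr\res L^{1+m/n}$. The linear terms of this density are total derivatives and may be dropped.

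Finally, let $\cF$ be the free associative algebra generated by the $a_i$ and their derivatives. A \emph{noncommutative vector field} is an operator $\sum_{i\leq n-2}v_i\partial^i$ with $v_i\in\cF$ without constant term. It defines a local field for every $N$. For such a field we say that $\chi(\Phi)v$ is local if this holds for every $N$.

We encode the monomial $a_{i_1}^{(\mu_1)}\cdots a_{i_d}^{(\mu_d)}$ by attaching $\xi_1^{\mu_1}\cdots\xi_d^{\mu_d}$ to the word $i_1\dots i_d$. In this way $f\in\cF$ is described by polynomials $f_{i_1\dots i_d}(\xi_1,\dots,\xi_d)$. If $N>d$ and $A_j=e_{j,j+1}z^{i_j}$, with $e_{\alpha\beta}$ the matrix units, this polynomial is the $(1,d+1)$ entry of $f(\{1,\dots,d\})$. So $f=0$ if it vanishes for every $N$. Likewise, if $f$ has no constant term and $D^{-1}f$ is local for every $N$, then each $f_{i_1\dots i_d}$ is divisible by $\xi_1+\dots+\xi_d$, and $f\in D\cF$. Induction in \eqref{tri} now gives, for a noncommutative field,
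\begin{equation}\label{free}
y_1,\dots,y_M\ \text{are local for every }N\iff y_1,\dots,y_M\in\cF .
\end{equation}

\section{A criterion for locality}

Formula \eqref{chi} shows that $\Phi^kv$ requires $kn$ integrations. Its nonlocal terms could conceivably cancel in the final result, and our first task is to exclude this. We need the following identity, in which $a_n=1$ and $a_{n-1}=0$.

\begin{lemma}\label{reslemma}
Let $Z=\sum_{i\geq0}\partial^{-i-1}g_i$, so that $g_i=\res(\partial^iZ)$. Then
\begin{equation}\label{resid}
\res[L,Z]=nDg_{n-1}+\sum_{i=0}^{n-2}[a_i,g_i]-\sum_{i=0}^{n-2}\sum_{j=i+1}^{n}\binom{-i-1}{j-i}D^{j-i}(g_ia_j).
\end{equation}
\end{lemma}

\begin{proof}
Subtract $\res(ZL)=\sum_{i\leq j}\binom{-i-1}{j-i}D^{j-i}(g_ia_j)$ from $\res(LZ)=\sum_ja_jg_j$.
\end{proof}

\begin{theorem}\label{crit}
Let $N\geq1$, let $v$ be a local vector field, and let $\chi$ be a polynomial of degree $k\geq1$. Then $\chi(\Phi)v$ is local if and only if $y_1,\dots,y_{kn}$ are local.
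\end{theorem}

\begin{proof}
We may take $\chi$ monic. Put $B=(Y\chi(L))_+$. The coefficient of $\partial^{kn-\nu}$ in $B$ is $y_\nu$ plus a linear differential expression in $y_1,\dots,y_{\nu-1}$ with local coefficients. So $B$ is local exactly when $y_1,\dots,y_{kn}$ are. By \eqref{chi}, it remains to show that $B$ is local whenever $[L,B]$ is.

Suppose not, and let $e$ be the least degree in which $B$ is nonlocal. It is also the least degree in which one of $y_1,\dots,y_{kn}$ is nonlocal. Take $|I|=e$. By \eqref{comm}, $\Delta_I(z)B(I;z)$ is polynomial in the $\xi_j$. Since $\Delta_I/\xi_I$ is a polynomial with leading term $nz^{n-1}$ in $z$, division shows that $\xi_IB(I;z)$ is polynomial as well. Put
\[
\rho(z)=\xi_IB(I;z)\big|_{\xi_I=0}.
\]
This is a matrix polynomial in $z$, and it is not identically zero.

Add a wave $0$ whose $A_0$ is a constant matrix $E$, and let $I'=I\cup\{0\}$. Let $\omega^n=1$, $\omega\neq1$. In \eqref{comm} for $[L,B](I';z)$, substitute $z=q=\xi_{I'}/(\omega-1)$. The first term drops out, because $\Delta_{I'}(q)=0$ and $B(I';z)$ is a polynomial in $z$. For $j\in I$, the only possible pole of $B(I'\setminus j;z)$ is the hyperplane $\xi_{I'\setminus j}=0$, which differs from $\xi_I=0$. Multiplying by $\xi_I$ and restricting to $\xi_I=0$, we therefore get
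\[
E\rho(q)=\rho(\omega q)E,\qquad q=\xi_0/(\omega-1).
\]
As $\xi_0$ and $E$ are arbitrary, $\rho(z)$ is a scalar matrix and a polynomial in $z^n$.

Up to terms polynomial in the $\xi_j$, we have $B(I;z)=\big(\chi(z^n)Y(I;z)\big)_+$. So for $\nu\leq kn$ the symbol $y_\nu(I)$ has at most a simple pole, along $\xi_I=0$. Its residue $\rho_\nu$ satisfies
\[
\rho(z)=\Big(\chi(z^n)\sum_{\nu\leq kn}\rho_\nu z^{-\nu}\Big)_+ .
\]
This system is triangular. It follows that every $\rho_\nu$ is scalar and that $\rho_\nu=0$ unless $n\mid\nu$.

Now let $1\leq t\leq k$ and apply Lemma \ref{reslemma} to $Z=(YL^{t-1})_-$. The operator $[L,Z]=\Phi^{t-1}v$ has no residue. Taking the trace of \eqref{resid} and cancelling $D$, we obtain
\[
n\tr g_{n-1}=\sum_{i=0}^{n-2}\sum_{j=i+1}^{n}\binom{-i-1}{j-i}D^{j-i-1}\tr(g_ia_j).
\]
For $i\leq n-1$, the matrix $g_i$ is local in degrees below $e$. In degree $e$, modulo local terms, it is $y_{n(t-1)+i+1}$ plus a constant linear combination of derivatives of the $y_\nu$ with $n(t-1)<\nu\leq n(t-1)+i$. Hence $g_0,\dots,g_{n-2}$ are local in degree $e$, and $g_{n-1}$ has the same polar part as $y_{nt}$. The last identity gives $\tr\rho_{nt}=0$, so $\rho_{nt}=0$. Thus $\rho=0$, a contradiction.
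\end{proof}

\noindent{\bf Remark 2.} If $v$ and $\Phi^kv$ are local, then so are all the intermediate fields $\Phi^jv$. For a noncommutative field, \eqref{free} and \eqref{chi} show that a local $\Phi^kv$ is given by one noncommutative formula, valid for all $N$.
\medskip

The next lemma is a differential version of Voiculescu's theorem \cite{Voi}, by which noncommutative polynomials $P_i$ in variables $X_i$ form a cyclic gradient exactly when $\sum[X_i,P_i]=0$.

\begin{lemma}\label{cyc}
Elements $g_0,\dots,g_{n-2}\in\cF$ without constant term are the variational derivatives of a functional $\int\tr h$, $h\in\cF$, if and only if $\sum_i[a_i,g_i]\in D\cF$.
\end{lemma}

\begin{proof}
We may assume that the $g_i$ are homogeneous of degree $d$. Restrict all polynomials in $\xi_0,\dots,\xi_d$ to the hyperplane $\xi_0+\dots+\xi_d=0$, and let the cyclic group rotate the pairs $(i_0,\xi_0),\dots,(i_d,\xi_d)$. For $f=\sum a_ig_i$ we have
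\[
f_{i_0\dots i_d}(\xi_0,\dots,\xi_d)=(g_{i_0})_{i_1\dots i_d}(\xi_1,\dots,\xi_d),
\]
and $\sum g_ia_i$ is described by the rotation of this family by one step. So $\sum[a_i,g_i]\in D\cF$ if and only if the family of $f$ is invariant under rotation.

Integration by parts and cyclicity of the trace show that the $g_i$ are the variational derivatives of $\int\tr h$ exactly when the family of $f$ is the sum of the $d+1$ rotations of the family of $h$. Such a sum is invariant. Conversely, if the family of $f$ is invariant, we can take $h=f/(d+1)$.
\end{proof}

We can now describe the domain of $\Phi$ itself.

\begin{theorem}\label{one}
Let $v$ be a noncommutative vector field. Then $\Phi v$ is local if and only if $v=v_F$, where $F=\int\tr h$ for some $h\in\cF$ whose terms have degree at least $2$.
\end{theorem}

\begin{proof}
Put $g_i=\res(\partial^iY)$. By Theorem \ref{crit} and \eqref{free}, $\Phi v$ is local if and only if $g_0,\dots,g_{n-1}\in\cF$. Since $\res[L,Y]=0$, identity \eqref{resid} shows that this is equivalent to
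\[
g_0,\dots,g_{n-2}\in\cF,\qquad\sum_{i=0}^{n-2}[a_i,g_i]\in D\cF .
\]
Now apply Lemma \ref{cyc} and \eqref{ham}.
\end{proof}

\section{Seeds of local hierarchies}

This section shows that one more integration leaves nothing but the Lax flows. The main result over the free algebra is the following.

\begin{theorem}\label{main}
Let $n\geq2$. For a noncommutative vector field $v$ the following are equivalent:
\begin{enumerate}
\item[(i)] $v$ is a linear combination of the Lax flows $K_m$;
\item[(ii)] $\Phi v$ is local, and its coefficient of $\partial^{n-2}$ is a total derivative;
\item[(iii)] $\Phi^2v$ is local;
\item[(iv)] $\chi(\Phi)v$ is local for at least one polynomial $\chi$ of degree at least $2$.
\end{enumerate}
\end{theorem}

For matrices of fixed size we use the usual weights, in which $a_i^{(\mu)}$ has weight $n-i+\mu$. A local field has \emph{weight at most $w$} if all monomials of $v_i$ have weight at most $w+n-i$. For example, $K_m$ has weight at most $m$.

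\begin{theorem}\label{matrix}
Let $n\geq2$ and $N\geq1$, and consider local vector fields of size $N$.
\begin{enumerate}
\item[(a)] $\Phi^kv$ is local for all $k$ if and only if $v\in\cK$. If $v$ has weight at most $w$, where $w\geq2$, it is enough to test a single $k>2+w/n$.
\item[(b)] If $v$ is Hamiltonian, it is enough to test $k=2$ when $N\geq2$, and $k=3$ when $N=1$.
\item[(c)] For every $k$ there is a local field $v\notin\cK$ such that $\Phi^kv$ is local.
\end{enumerate}
\end{theorem}

The proofs rest on three lemmas. Throughout them $v$ and $y_1,\dots,y_M$ are local, and one of the following hypotheses holds:
\begin{enumerate}
\item[(H1)] $v$ has weight at most $w$, where $w\geq2$, and $M>w+2n$;
\item[(H2)] $v$ is Hamiltonian, $N\geq2$, and $M=n+1$;
\item[(H3)] $v$ is Hamiltonian, $N=1$, and $M=3n$.
\end{enumerate}
Every variable has weight at least $2$. So under (H1), each degree $d$ occurring in $v$ satisfies $2d\leq w+n$, and
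\begin{equation}\label{enough}
M-n\geq\max(2d+1,5).
\end{equation}

Write $\Delta_j=\Delta_{\{j\}}$. For $\xi_j\neq0$ this polynomial has the $n-1$ simple roots $q_j=\xi_j/(\omega-1)$, where $\omega^n=1$, $\omega\neq1$. Put $p_j=q_j+\xi_j=\omega q_j$. We call the wave $j$ \emph{pure of type $(p_j,q_j)$} if
\[
A_j(z)=E_j\lambda_j(z),\qquad\lambda_j(z)=\frac{\Delta_j(z)}{z-q_j},\qquad E_j\in\Mat_N(\C).
\]
Thus a type is a pair of distinct numbers with equal $n$-th powers. By Lagrange interpolation, every wave with $\xi_j\neq0$ is a sum of pure waves with the same $\xi_j$. Note that
\[
\lambda_j(q_j)=n(p_j^{n-1}-q_j^{n-1})\neq0.
\]

Put $G=G_Y$ and
\begin{equation}\label{W}
W(J;z)=\Delta_J(z)Y(J;z)=v(J;z)-G(J;z).
\end{equation}
By induction on $|J|$, the series $Y(J;z)$ is the expansion of a rational function of $z$, provided that no nonempty partial sum of the $\xi_j$, $j\in J$, vanishes. For a rational function, $\res$ denotes the coefficient of $z^{-1}$ at infinity, which is the sum of the finite residues.

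\begin{lemma}\label{mom}
Let $I$ be a set of at least two pure waves with $\xi_I=0$, and with $\xi_J\neq0$ for all nonempty proper subsets $J$. Then
\begin{equation}\label{G}
G(I;z)=\sum_{j\in I}\Big(\frac{W(I\setminus j;z+\xi_j)\,E_j}{z-q_j}-\frac{E_j\,W(I\setminus j;z)}{z-p_j}\Big),
\end{equation}
and $\res z^sG(I;z)=0$ for $0\leq s\leq M-n$.
\end{lemma}

\begin{proof}
When $\xi_I=0$, we have $\Delta_{I\setminus j}(z)=-\Delta_j(z-\xi_j)$. Substituting this into the definition of $G$ gives \eqref{G}.

For arbitrary waves we have $G(I;z)=v(I;z)-\Delta_I(z)Y(I;z)$, and $v(I;z)$ has no negative powers of $z$. The coefficient of $z^{-s-1}$ in $\Delta_I(z)Y(I;z)$ is $\xi_I$ times a combination, with polynomial coefficients, of the $y_\nu(I)$ with $\nu\leq n+s$. For $n+s\leq M$ these symbols are polynomial, so the coefficient vanishes on $\xi_I=0$.
\end{proof}

\begin{lemma}\label{low}
If $v\neq0$, then its linear part is nonzero. Moreover, there are numbers $c(p,q)=-c(q,p)$ such that
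\begin{equation}\label{diag}
v(\{1\};z)=c(p,q)A_1(z)
\end{equation}
for every pure wave of type $(p,q)$.
\end{lemma}

\begin{proof}
Let $d$ be the lowest degree occurring in $v$. Then $Y(J;z)=0$ for $|J|<d$, and $W(J;z)=v(J;z)$ for $|J|=d$. Apply Lemma \ref{mom} to $I=\{0,\dots,d\}$ and put $R_j=v(I\setminus j;p_j)$, which does not depend on $E_j$. We get
\begin{equation}\label{master}
\sum_{j=0}^d\big(p_j^sE_jR_j-q_j^sR_jE_j\big)=0,\qquad0\leq s\leq M-n .
\end{equation}
If $v=v_F$ with $F=\int h$, we can take $\delta L$ in \eqref{ham} to be the wave $j$. This gives
\[
h(I)=\tr\res\big(A_j(z-\xi_j)Y(I\setminus j;z)\big)=-\tr(E_jR_j).
\]
So in the Hamiltonian case the multilinear form $T(E_0,\dots,E_d)=\tr(E_jR_j)$ is independent of $j$.

\emph{Step 1.} We claim that $R_0=0$ in each of the following situations:
\begin{itemize}
\item (H1) or (H2) holds, and the $2d+2$ numbers $p_j,q_j$ are distinct;
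\item (H3) holds, and $\sum_j(p_j^s-q_j^s)\neq0$ for $s=2$ or $s=3$.
\end{itemize}
Under (H1), inequality \eqref{enough} makes \eqref{master} a Vandermonde system. Hence $E_0R_0=0$ for all $E_0$, and $R_0=0$. Under (H3), equation \eqref{master} reads $T\sum_j(p_j^s-q_j^s)=0$, and $M-n\geq4$. So $T=0$ and $R_0=0$.

Assume (H2). For $C\in\Mat_N(\C)$, let $\tau_s(C)$ act on $\Mat_N(\C)^{\otimes(d+1)}$ as the sum over $j$ of the maps $E_j\mapsto p_j^sCE_j-q_j^sE_jC$. Multiplying \eqref{master} by $C$ and taking the trace gives $T\circ\tau_s(C)=0$ for $s=0,1$. The operators annihilated by $T$ in this sense are closed under commutators, and
\[
[\tau_s(C),\tau_t(C')]=\tau_{s+t}([C,C']).
\]
Since $[\mathfrak{sl}_N,\mathfrak{sl}_N]=\mathfrak{sl}_N$, we obtain $T\circ\tau_s(C)=0$ for all $s\geq0$ and all traceless $C$. The Vandermonde argument now gives $T(CE_0,E_1,\dots,E_d)=0$. For $N\geq2$ there is an invertible traceless $C$, so $T=0$ and $R_0=0$.

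\emph{Step 2.} Suppose $d\geq2$. Fix the roots of unity $\omega_j=p_j/q_j$. On the hyperplane $\xi_I=0$ the linear forms $\xi_j$ are pairwise nonproportional. So the numbers $p_j,q_j$ are distinct at a generic point. The squares $\xi_j^2$ are linearly independent on this hyperplane, so
\[
\sum_j(p_j^2-q_j^2)=\sum_j\frac{\omega_j+1}{\omega_j-1}\,\xi_j^2
\]
vanishes identically only if all $\omega_j=-1$. In that case $\sum_j(p_j^3-q_j^3)=\frac14\sum_j\xi_j^3$ does not vanish identically.

By Step 1, $v(I\setminus0;p_0)=0$ for generic $\xi_1,\dots,\xi_d$ and all choices of types. Here $p_0$ takes $n-1$ distinct values, while $v(I\setminus0;z)$ has degree at most $n-2$ in $z$. Hence $v(I\setminus0;z)=0$. Since pure waves span all waves, the part of $v$ of degree $d$ is zero. This contradiction proves $d=1$.

\emph{Step 3.} Let the wave $1$ have type $(p,q)$, and put $\xi=p-q=-\xi_0$. As the type of the wave $0$ varies, $p_0$ runs through the roots of $\Delta_1$. The numbers $p_0/\xi$ and $q/\xi$ have real part $-\frac12$, while $q_0/\xi$ and $p/\xi$ have real part $\frac12$. So if $p_0\neq q$, the four numbers $p,q,p_0,q_0$ are distinct, and also
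\[
p^2-q^2+p_0^2-q_0^2=2\xi(q-p_0)\neq0.
\]
By Step 1, $v(\{1\};z)$ vanishes at every root of $\lambda_1$. It is therefore a constant matrix times $\lambda_1(z)$.

Now take $(p_0,q_0)=(q,p)$. Equation \eqref{master} with $s=0,1$ gives
\[
E_0R_0=R_1E_1,\qquad R_0E_0=E_1R_1 .
\]
Here $R_0$ depends only on $E_1$, and $R_1$ only on $E_0$. Setting $E_0=1$, we see that the corresponding value of $R_1$ commutes with every $E_1$. It is thus a scalar $\gamma$, and $R_0=\gamma E_1$. Setting $E_1=1$ then gives $R_1=\gamma E_0$. This proves \eqref{diag}, with $c(p,q)=\gamma/\lambda_1(q)$ and $c(q,p)=\gamma/\lambda_0(p)$. Finally, $\lambda_0(p)=-\lambda_1(q)$.
\end{proof}

\begin{lemma}\label{three}
If $p,q,r$ are distinct and $p^n=q^n=r^n$, then
\[
c(p,q)+c(q,r)+c(r,p)=0.
\]
\end{lemma}

\begin{proof}
Such triples exist only for $n\geq3$. Let $I=\{1,2,3\}$ consist of pure waves of types $(p,q)$, $(q,r)$, $(r,p)$. Denote the corresponding values of $c$ by $c_1,c_2,c_3$. By \eqref{diag} we have $Y(\{j\};z)=c_jA_j(z)/\Delta_j(z)$, so \eqref{W} gives
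\[
W(J;z)=v(J;z)+\sum_{(j,l)}A_j(z+\xi_l)A_l(z)\Big(\frac{c_j}{\Delta_j(z+\xi_l)}-\frac{c_l}{\Delta_l(z)}\Big)
\]
for $|J|=2$, the sum being over the two orderings of $J$.

Substitute this into \eqref{G}. For an ordering $(i,j,l)$ of $I$, put
\[
\delta_i=\Delta_i(z-\xi_i),\qquad\delta_j=\Delta_j(z+\xi_l),\qquad\delta_l=\Delta_l(z).
\]
These three polynomials sum to zero. The terms containing $E_iE_jE_l$ add up to
\[
\frac{E_iE_jE_l\,\lambda_j(z+\xi_l)}{(z-p_i)(z-q_l)}\Big(c_i-c_j\frac{\delta_i}{\delta_j}+c_l-c_j\frac{\delta_l}{\delta_j}\Big),
\]
and the bracket equals $\sigma=c_1+c_2+c_3$. Therefore
\begin{equation}\label{G3}
\begin{split}
G(I;z)={}&\sigma\sum_{(i,j,l)}\frac{E_iE_jE_l\,\lambda_j(z+\xi_l)}{(z-p_i)(z-q_l)}\\
&+\sum_{j}\Big(\frac{v(I\setminus j;z+\xi_j)E_j}{z-q_j}-\frac{E_j\,v(I\setminus j;z)}{z-p_j}\Big).
\end{split}
\end{equation}
All finite poles lie in $\{p,q,r\}$ and have order at most $2$. Only the ordering $(1,2,3)$ produces a double pole at $p$. Its coefficient is $\sigma\lambda_2(r)E_1E_2E_3$, and $\lambda_2(r)\neq0$.

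Under (H1) or (H3) we have $M-n\geq5$, so Lemma \ref{mom} gives
\[
\res\,(z-p)(z-q)^2(z-r)^2G(I;z)=0.
\]
Taking all $E_j=1$, we get $\sigma=0$.

Under (H2), take $E_1=e_{12}$, $E_2=e_{22}$, $E_3=e_{21}$. A term of \eqref{G3} has zero $(1,1)$ entry if it begins with $E_2$ or $E_3$, or ends with $E_1$ or $E_2$. Since $p_1=q_3=p$, the only finite pole of $G(I;z)_{11}$ is at $p$. Lemma \ref{mom} with $s=0,1$ now gives
\[
0=\res\,(z-p)G(I;z)_{11}=\sigma\lambda_2(r),
\]
and again $\sigma=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{matrix}}]
We first show that each of (H1), (H2), (H3) implies $v\in\cK$. Let $v\neq0$. Decomposing a wave into pure waves, we see from \eqref{diag} that $v(\{1\};q)=c(p,q)A_1(q)$ for every wave with $\xi_1=p-q$. The choice $A_1=1$ shows that $c(p,q)$ is the restriction of a polynomial in $p$ and $q$. Under (H1), this polynomial has degree at most $w$.

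Set $c(p,p)=0$. By antisymmetry, Lemma \ref{three} then holds also when some of $p,q,r$ coincide. The function
\[
\varphi(p)=\frac1n\sum_{\omega^n=1,\ \omega\neq1}c(p,\omega p)
\]
is a polynomial $\sum\gamma_mp^m$. For each type $(p,q)$ it satisfies
\[
\varphi(p)-\varphi(q)=\frac1n\sum_{r^n=p^n}\big(c(p,r)-c(q,r)\big)=c(p,q).
\]

On the other hand, \eqref{comm} and $[L,L^{m/n}]=0$ give, for a pure wave of type $(p,q)$,
\[
L^{m/n}(\{1\};z)=E_1\frac{(z+\xi_1)^m-z^m}{z-q}.
\]
The negative part of this is $E_1(p^m-q^m)/(z-q)$. Hence
\begin{equation}\label{linK}
K_m(\{1\};z)=(p^m-q^m)A_1(z).
\end{equation}
It follows that $v-\sum_{m\geq1}\gamma_mK_m$ has no linear part. This field satisfies the same hypothesis as $v$, so it is zero by Lemma \ref{low}.

Parts (a) and (b) now follow from Theorem \ref{crit}, together with $\Phi\cK\subset\cK$.

To prove (c), put $M=kn$ and $Z=\sum_{\nu=1}^My_\nu\partial^{-\nu}$, with unknown matrices $y_\nu$. Require the coefficients of $\partial^{-1},\dots,\partial^{n-1-M}$ in $[L,Z]$ to vanish. These are $(M-n+1)N^2$ homogeneous linear differential equations in $MN^2$ unknowns.

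Let $\mathbb{K}$ be the field of fractions of $\cA_N$. The ring $\mathbb{K}[D]$ has a division algorithm, so it has a skew field of right fractions. There are more unknowns than equations. Solving over this skew field and clearing denominators on the right, we find a nonzero column $P$ over $\mathbb{K}[D]$ such that $P(f)$ solves the system for every $f$. After composing $P$ on the right with a high power of a common denominator of its coefficients, we may assume that they lie in $\cA_N$.

Let $b$ be a derivative of an entry of $a_0$, of higher order than any variable occurring in these coefficients. Then $P(b^2)$ is a nonzero local solution whose terms all have degree at least $2$. Put $v=[L,Z]_+$ for this solution. By \eqref{tri}, the operator $Y$ of $v$ begins with $Z$. So $v\neq0$, and $\Phi^kv$ is local by Theorem \ref{crit}. The field $v$ has no linear part. But \eqref{linK}, with $p/q$ a primitive $n$-th root of unity, shows that every nonzero element of $\cK$ has one. Hence $v\notin\cK$.
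\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By \eqref{Phi}, the coefficient of $\partial^{n-2}$ in $\Phi v$ is $nD\res(YL)$. Moreover, $\res(YL)$ is $y_{n+1}$ plus a differential expression in $y_1,\dots,y_n$ with local coefficients.

If (i) holds, all $y_\nu$ lie in $\cF$, and (ii), (iii), (iv) follow. Conversely, by Theorem \ref{crit}, each of (ii), (iii), (iv) implies that $y_1,\dots,y_{n+1}$ are local for every $N$. In particular $\Phi v$ is local, so $v$ is Hamiltonian by Theorem \ref{one}. Thus (H2) holds for every $N\geq2$, and the preceding proof gives $v=\sum\gamma_mK_m$ for each such $N$. The numbers $\gamma_m$ were computed from the linear part of $v$ and do not depend on $N$. The equality therefore holds over $\cF$.
\end{proof}

\noindent{\bf Example.} Let $n=2$ and $L=\partial^2+u$. The equations \eqref{tri} begin with
\[
2Dy_1=v,\qquad2Dy_2+D^2y_1+[u,y_1]=0,\qquad2Dy_3+D^2y_2+[u,y_2]+y_1u_x=0,
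\]
and $\Phi v=2D(y_3+y_1u)$. Eliminating the $y_\nu$ gives $4\Phi=\Re$, the operator \eqref{OS}. Theorems \ref{one} and \ref{main} say that, over the free algebra:
\begin{itemize}
\item $\Re v$ is local if and only if $v=D(\delta F/\delta u)$ for some $F=\int\tr h$;
\item $\Re v\in D\cF$ if and only if $v$ is a linear combination of $u_x,\Re u_x,\Re^2u_x,\dots$
\end{itemize}

For instance, take $v=D(u_x^2)$. The commutator $[u,u_x^2]$ has the symbol $\xi_2(\xi_3-\xi_1)$, which is not divisible by $\xi_1+\xi_2+\xi_3$. So $\Re v$ is nonlocal, although it is local in the scalar case.

For the Hamiltonian field $v=D(u^3)$ we find
\[
\Re v=D\big(D^2(u^3)+4u^4\big)-(u_xu^3+u^3u_x).
\]
This is local. The last bracket has the symbol $\xi_1+\xi_4$, so it is not a total derivative, and $\Re^2v$ is nonlocal. Thus the exponent $2$ in Theorem \ref{main} cannot be lowered. For $N=1$ the same bracket equals $\frac12D(u^4)$, and $\Re^2v$ is local although $v\notin\cK$. So in Theorem \ref{matrix}(b) the value $k=3$ cannot in general be replaced by $2$ when $N=1$.

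\medskip\noindent{\bf Remark 3.} Formula \eqref{Phi} can be written as $\Phi v=(LY)_+L-L(YL)_+$. For $v=v_F$ this is the field of $F$ for the second Hamiltonian structure of \cite{Bil,DKV}. Suppose that one Lenard relation $\Phi v_F=v_{F'}$ holds, with local $F$ and $F'$. Then $y_1,\dots,y_n$ and $\res(YL)$ are local, so (H2) holds when $N\geq2$. Hence the elements of $\cK$ are the only local bi-Hamiltonian fields of the form $v_{F'}=\Phi v_F$, both over the free algebra and for each $N\geq2$.

\medskip\noindent{\bf Remark 4.} The case $N=1$ of Theorem \ref{matrix}(b) is included for comparison. It is closely related to the classical uniqueness theorem for the conservation laws of the KdV equation \cite{KMGZ}, and to the description of bi-Hamiltonian vector fields for deformations of semisimple hydrodynamic pencils \cite{DLZ}.

\section{Concluding remarks}

We have found the locality domain of every power of the recursion operator of the $n$-reduced ncKP hierarchy over the free algebra. The first $n$ integrations can be carried out locally exactly for Hamiltonian fields, and the first $n+1$ exactly for combinations of Lax flows. After that, all further integrations are automatically local. The locality property that Olver and Sokolov asked about, and that was proved in \cite{HTLW}, therefore characterizes the hierarchy.

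For matrices of fixed size the domains of the powers $\Phi^k$ never become stationary, and their intersection is $\cK$. The difference lies in Theorem \ref{one}. Over the free algebra a single commutator condition forces the field to be Hamiltonian, whereas for fixed $N$ finitely many conditions leave an underdetermined system. For fixed $N$ and $k$, Theorem \ref{crit} describes the domain by a criterion rather than by a parametrization, and we do not claim that the bound $k>2+w/n$ is optimal. Fields with constant terms or explicit dependence on $x$, such as the Galilean and scaling symmetries, are not treated here.

\begin{thebibliography}{99}

\bibitem{Bil} A. Bilal, Non-local matrix generalizations of $W$-algebras, Commun. Math. Phys. 170 (1995), 117--150.

\bibitem{Car} S. Carpentier, A sufficient condition for a rational differential operator to generate an integrable system, Jpn. J. Math. 12 (2017), 33--89.

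\bibitem{DKV} A. De Sole, V.G. Kac and D. Valeri, Double Poisson vertex algebras and non-commutative Hamiltonian equations, Adv. Math. 281 (2015), 1025--1099.

\bibitem{Dic} L.A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed., World Scientific, 2003.

\bibitem{Dr} V.G. Drinfeld, Hopf algebras and the quantum Yang--Baxter equation, Soviet Math. Dokl. 32 (1985), 254--258.

\bibitem{DLZ} B. Dubrovin, S.-Q. Liu and Y. Zhang, On Hamiltonian perturbations of hyperbolic systems of conservation laws I, Comm. Pure Appl. Math. 59 (2006), 559--615.

\bibitem{EGR} P. Etingof, I. Gelfand and V. Retakh, Factorization of differential operators, quasideterminants, and nonabelian Toda field equations, Math. Res. Lett. 4 (1997), 413--425.

\bibitem{GD} I.M. Gelfand and L.A. Dickey, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math. Surveys 30:5 (1975), 77--113.

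\bibitem{GKS} M. G\"urses, A. Karasu and V.V. Sokolov, On construction of recursion operators from Lax representation, J. Math. Phys. 40 (1999), 6473--6490.

\bibitem{HTLW} J. He, J. Tu, X. Li and L. Wang, Explicit flow equations and recursion operator of the ncKP hierarchy, arXiv:1108.6205 (2011).

\bibitem{KMGZ} M.D. Kruskal, R.M. Miura, C.S. Gardner and N.J. Zabusky, Korteweg--de Vries equation and generalizations V, J. Math. Phys. 11 (1970), 952--960.

\bibitem{Kup} B.A. Kupershmidt, KP or mKP: Noncommutative Mathematics of Lagrangian, Hamiltonian, and Integrable Systems, Amer. Math. Soc., 2000.

\bibitem{MN} A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach, J. Phys. A 35 (2002), 4775--4790.

\bibitem{OS} P.J. Olver and V.V. Sokolov, Integrable evolution equations on associative algebras, Commun. Math. Phys. 193 (1998), 245--268.

\bibitem{OW} P.J. Olver and J.P. Wang, Classification of integrable one-component systems on associative algebras, Proc. London Math. Soc. 81 (2000), 566--586.

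\bibitem{SW} J.A. Sanders and J.P. Wang, Integrable systems and their recursion operators, Nonlinear Anal. 47 (2001), 5213--5240.

\bibitem{Sch} C. Schiebold, Structural properties of the noncommutative KdV recursion operator, J. Math. Phys. 52 (2011), 113504.

\bibitem{Ser} A. Sergyeyev, Why nonlocal recursion operators produce local symmetries: new results and applications, J. Phys. A 38 (2005), 3397--3407.

\bibitem{SO} W. Strampp and W. Oevel, Recursion operators and Hamiltonian structures in Sato's theory, Lett. Math. Phys. 20 (1990), 195--210.

\bibitem{Voi} D. Voiculescu, A note on cyclic gradients, Indiana Univ. Math. J. 49 (2000), 837--841.

\bibitem{ZS} V.E. Zakharov and E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980), 192--202.

\end{thebibliography}

\end{document}
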